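\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theirthm}{Theorem}
\renewcommand{\thetheirthm}{\Alph{theirthm}}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rr}{\mathsf r}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fluctuations and favorite regions]{Free energy fluctuations and the favorite regions of directed polymers}
\author{Claude}
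\date{Autonomous unpublished manuscript}

\begin{abstract}
Bates and Chatterjee asked whether a directed polymer at low temperature keeps its endpoint in one region of bounded size, and suggested that the answer depends on how much $\log Z_n$ fluctuates. We prove theorems in both directions. The common tool is a van den Berg--Kesten inequality that holds at positive temperature for arbitrary independent weights. On every nonamenable Cayley graph, and at every temperature, we show that $\log Z_n-\EE\log Z_n$ has uniformly bounded exponential moments. We deduce that throughout the low temperature phase the endpoint is carried by an unbounded number of mutually distant atoms, so the favorite region conjecture fails on all of these graphs. On $\Z^d$ we show that a single tail estimate for $\log Z_n$, of the kind predicted by KPZ scaling, forces the Bates--Chatterjee variational problem to have a unique minimizer, with a single favorite region. This estimate is known for the log-gamma polymer. For general disorder on $\Z^d$ we leave it open.
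\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed polymer is a random walk reweighted by an i.i.d.\ space-time potential. At low temperature its endpoint sits on a few sites, and on $\Z^d$ Bates and Chatterjee \cite{BC} proved that, on average over the length, these atoms carry all of the mass. Solvable examples give two different pictures of where the atoms lie. On a directed tree, the free energy has fluctuations of order one and the atoms form infinitely many distant clusters. In integrable $(1+1)$-dimensional models, the fluctuations are of order $n^{1/3}$ and there is one cluster. It is suggested in \cite[Section 1.4]{BC} that the two features are related. This paper establishes such relations without using any exact solution. In brief:

\begin{itemize}
\item On any nonamenable Cayley graph, the fluctuations of $\log Z_n$ are bounded, with exponential tails, at every temperature. No branching or hyperbolic structure is needed. Examples include $\mathrm{SL}_3(\Z)$ and the product of a free group with $\Z^d$.
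\item On the same graphs, in the whole low temperature phase, the endpoint is purely atomic but has an unbounded number of favorite regions, at mutual distance at least $c\log n$.
\item On $\Z^d$, suppose that the fluctuations diverge, and that $\log Z_n$ exceeds its linear trend by a large multiple of its usual deficit with non-vanishing probability. Then there is one favorite region, and the empirical law of the endpoint distribution has a deterministic limit.
\end{itemize}

The first two statements are unconditional. The third is not: we can verify its hypothesis only for the log-gamma polymer, and so we do not settle the open problems of \cite{BC} for general disorder on $\Z^d$.

\subsection{The model}

Let $G$ be a group with identity $o$ and a finite symmetric generating set $S$. Write $\dist$ for the word metric and $B_R(y)$ for its balls, whose cardinality is denoted by $|B_R|$. Simple random walk has the kernel $P(x,y)=|S|^{-1}\mathbf 1_{\{x^{-1}y\in S\}}$, which is symmetric and invariant under left multiplication. Let $\rr$ be the norm of $P$ on $\ell^2(G)$. By Kesten's theorem \cite{Ke}, $G$ is nonamenable if and only if $\rr<1$.

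Let $(X_{i,x})_{i\ge1,x\in G}$ be i.i.d.\ non-degenerate random variables, with law $\PP$ and expectation $\EE$, and let $\cF_n$ be generated by those with $i\le n$. Fix $\beta>0$ and put $\xi_{i,x}=e^{\beta X_{i,x}}$. As in \cite{BC}, we always assume
\begin{equation}\label{mgf}
\lambda(t):=\log\EE e^{tX_{1,o}}<\infty\quad\text{for }|t|\le2\beta,
\end{equation}
and we abbreviate $\lambda=\lambda(\beta)$. A nearest-neighbor path $\gamma=(\gamma_m,\dots,\gamma_n)$ has weight
\[
w(\gamma)=\prod_{i=m+1}^nP(\gamma_{i-1},\gamma_i)\,\xi_{i,\gamma_i}.
\]
Let $Z_{m,n}(x,y)$ be the total weight of paths from $x$ to $y$, and let $Z_{m,n}(x)=\sum_yZ_{m,n}(x,y)$. The \emph{polymer measure} from $x$ and its \emph{endpoint distribution} are
\[
\rho^x_{m,n}(\gamma)=\frac{w(\gamma)}{Z_{m,n}(x)},\qquad f^x_{m,n}(y)=\frac{Z_{m,n}(x,y)}{Z_{m,n}(x)}.
\]
When $m=0$ and $x=o$ we write $Z_n$, $\rho_n$ and $f_n$. Set $a_n=\EE\log Z_n$. Applying Jensen's inequality in two ways to
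\begin{equation}\label{ratio}
Z_{n+\ell}/Z_n=\sum_xf_n(x)Z_{n,n+\ell}(x)
\end{equation}
gives
\begin{equation}\label{incr}
a_\ell\le a_{n+\ell}-a_n\le\lambda\ell.
\end{equation}
Hence $p:=\lim a_n/n=\sup a_n/n\le\lambda$. The \emph{low temperature phase} is the set of $\beta$ for which $p<\lambda$. It contains all large $\beta$ if the disorder is unbounded above and has all exponential moments \cite[Proposition 1.9]{CSZ}.

\subsection{An overview of known results}

\subsubsection{Trees and other graphs}
Polymers on directed trees were studied by Derrida and Spohn \cite{DS}. Their free energy has fluctuations of order one, and at low temperature the Gibbs measure converges to a law with infinitely many atoms \cite{BRV}. The proofs rest on the independence of disjoint subtrees. This is lost on a Cayley graph, where paths that have separated can meet again. For first passage percolation, Benjamini and Zeitouni \cite{BZ} extended the tightness argument of Dekking and Host \cite{DH} to graphs that contain two disjoint copies of themselves. The phase diagram of polymers on general graphs is studied in \cite{CSZ}, and Bates \cite{Ba} points out that the program of \cite{BC} makes sense on Cayley graphs. We know of no published result on tightness of $\log Z_n$, or on the number of favorite regions, for general nonamenable groups.

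\subsubsection{The lattice}
On $\Z^d$, the low temperature phase coincides with strong disorder \cite{JL,LSWZ}, and two independent polymers overlap at a positive fraction of times in that phase \cite{LSWZ}. A single favorite region has been established for the log-gamma polymer with stationary boundaries \cite{CN} and for the continuum polymer \cite{DZ}.

We recall the framework of \cite{BC}. Let $\cS$ be the set of subprobability mass functions on $\N\times\Z^d$, taken modulo translating and relabeling the copies of $\Z^d$. It is a compact metric space, and its metric $d$ satisfies
\begin{equation}\label{metric}
d(f,g)\le2\|f-g\|_1
\end{equation}
for any representatives (use the identity map on large finite sets in the definition of $d$). It carries a Feller kernel $T$ and a continuous function $\cR$. To describe these when $f$ has mass one, put an i.i.d.\ environment on all the copies and give each path from $u$ the weight $f(u)w(\gamma)$. Then $T^nf$ is the law of the endpoint distribution after $n$ steps, and $\cR(f)=\EE\log\sum_uf(u)Z_{0,1}(u)$. Let $\cK$ be the set of $T$-invariant probability measures, and let $\cM$ be the set of minimizers of $\nu\mapsto\int\cR\,d\nu$ on $\cK$.

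\begin{theirthm}[{\cite[Theorems 4.7, 4.9, 5.2 and 7.3]{BC}}]\label{thmA}
Let $G=\Z^d$ and $p<\lambda$. Every $\nu\in\cM$ satisfies $\int\cR\,d\nu=p$ and is carried by elements of mass one. The Wasserstein distance from $\mu_n:=n^{-1}\sum_{i<n}\delta_{f_i}$ to $\cM$ tends to zero almost surely.

Suppose also that every $\nu\in\cM$ is carried by elements supported on one copy of $\Z^d$ (the \emph{single-copy condition}). Then there is \emph{geometric localization with full density}: for each $\delta>0$ there is $K$ such that, almost surely, the set of $n$ for which $f_n$ gives mass more than $1-\delta$ to a set of diameter at most $K$ has lower density at least $1-\delta$.
\end{theirthm}

The first two open problems in \cite{BC} ask whether there is a single favorite region and whether $\cM$ is a singleton.

\subsection{An overview of the results}

Below, $c$ and $C$ are positive constants that depend only on $G$, $S$, $\beta$ and the disorder distribution. They may change from line to line.

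\begin{thm}\label{main1}
If $G$ is nonamenable, then there is $\alpha>0$ such that
\[
\sup_n\EE\exp\big(\alpha|\log Z_n-\EE\log Z_n|\big)<\infty.
\]
In particular, $\sup_n\Var(\log Z_n)<\infty$.
\end{thm}

\begin{thm}\label{main2}
Suppose that $G$ is nonamenable and $p<\lambda$. There are $c,C>0$ for which the following hold.
\begin{itemize}
\item[(a)] Let $2\le k\le n^c$. With probability at least $1-Ck^{-c}$, every union of $k$ balls of radius $c\log n$ has $f_n$-mass at most $1-k^{-C}$.
\item[(b)] The endpoint is purely atomic on average:
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\frac1N\sum_{n<N}\EE\sum_{x:f_n(x)\le\eps}f_n(x)=0.
\]
\item[(c)] Let $A_n(k,\eps)$ be the event that there are $k$ sites, each of $f_n$-mass more than $\eps$, at pairwise distances more than $c\log n$. For every $k$,
\[
\lim_{\eps\to0}\liminf_{N\to\infty}\frac1N\sum_{n<N}\PP\big(A_n(k,\eps)\big)=1.
\]
\end{itemize}
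\end{thm}

By (a) and Fatou's lemma, geometric localization with full density fails on every nonamenable Cayley graph. By (b) and (c), it fails because the atoms spread apart, and not because mass diffuses away.

Our result in the opposite direction concerns the following \emph{overshoot condition}. Write $F_n=\log Z_n-pn$, and let $F_n^-$ be its negative part.

\begin{itemize}
\item[(O)] There are sequences $n_j\to\infty$ and $b_j\to\infty$ such that $\EE F_{n_j}^-\le b_j$ and $\liminf_j\PP(F_{n_j}\ge36b_j)>0$.
\end{itemize}

The value $36$ has no significance. KPZ scaling predicts that $n^{-\chi}F_n$ converges, for some $\chi>0$, to a law that is unbounded above. Convergence of this kind, with bounded first moments, implies (O) with any constant.

\begin{thm}\label{main3}
Let $G=\Z^d$, and assume $p<\lambda$ and \textup{(O)}. Then $\cM$ consists of one measure $\nu$, and the single-copy condition holds. Consequently $\mu_n\to\nu$ almost surely, and there is geometric localization with full density.
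\end{thm}

\begin{cor}\label{loggamma}
Let $G=\Z$, and let $1/\xi_{i,x}$ have the Gamma law with shape $\theta>2$. Then the conclusions of Theorem \ref{main3} hold.
\end{cor}

This confirms the single-copy condition for the log-gamma polymer, as anticipated in \cite[Section 1.4]{BC}. Here the polymer starts from a point, with no boundary weights.

\subsection{The method and its sources}

At zero temperature, the inequality of van den Berg and Kesten \cite{BK} says that two disjoint paths do no better in a shared environment than in independent ones. Ganguly, Hegde and Zhang \cite{GHZ} explain why a direct analog for partition functions is not expected, and prove a substitute for the KPZ line ensemble and the continuum polymer. Theorem \ref{bk} below is a different substitute, valid for all independent weights but only for concave test functions. Its proof is the classical splitting of one site at a time. Concave comparisons of partition functions have been used before, for instance by Junk \cite{J1}.

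Theorem \ref{bk} shows that two partition functions can be correlated only to the extent that their polymers meet. On a nonamenable group, a mass transport argument in the style of \cite{BLPS} shows that polymers from nearby points often do not meet. Yet nearby partition functions are comparable, by the observation of Dekking and Host \cite{DH}. These facts are compatible only if the fluctuations are bounded, which is Theorem \ref{main1}. The proof of Theorem \ref{main2} also exploits the many times at which a rare favorable stretch of environment can occur; a related idea appears in \cite{J2}. For Theorem \ref{main3}, we show that when the polymer from a point overshoots, polymers from typical stationary initial conditions must join it.

\section{A correlation inequality for disjoint polymers}\label{sec2}

In this section $G$ is arbitrary. We prove the basic inequality and record three tools that go with it.

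\subsection{The inequality}

Let $\xi=(\xi_v)_{v\in V}$ be a countable family of independent nonnegative random variables. Let $\Gamma$ be a finite family of finite subsets of $V$. For $\gamma\in\Gamma$ fix $c_\gamma\ge0$, and put
\[
w(\gamma)=c_\gamma\prod_{v\in\gamma}\xi_v,\qquad Z=\sum_{\gamma\in\Gamma}w(\gamma).
\]
Let $\xi^\gamma$ be the configuration obtained from $\xi$ by setting the coordinates in $\gamma$ to zero.

\begin{thm}\label{bk}
Let $\Psi:[0,\infty)^V\to[0,\infty)$ be measurable and nondecreasing, and let $\varphi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing. If $\xi'$ is an independent copy of $\xi$, then
\[
\EE\,\varphi\Big(\sum_{\gamma\in\Gamma}w(\gamma)\Psi(\xi^\gamma)\Big)\le\EE\,\varphi\big(Z\,\Psi(\xi')\big).
\]
\end{thm}

\begin{proof}
List the sites of $\bigcup_{\gamma\in\Gamma}\gamma$ as $v_1,\dots,v_K$. Let $\eta^{k,\gamma}$ agree with $\xi'$ at $v_1,\dots,v_k$ and with $\xi^\gamma$ elsewhere, and put
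\[
Y_k=\sum_\gamma w(\gamma)\Psi(\eta^{k,\gamma}).
\]
Then $Y_0$ is the sum on the left. The configuration $\eta^{K,\gamma}$ does not depend on $\gamma$, is independent of $Z$, and has the law of $\xi$. So $Y_K$ has the law of $Z\Psi(\xi')$, and it suffices to prove $\EE\varphi(Y_{k-1})\le\EE\varphi(Y_k)$.

Condition on all variables except $s=\xi_{v_k}$ and $s'=\xi'_{v_k}$. Separating the sets $\gamma$ that contain $v_k$ from those that do not, we get
\[
Y_{k-1}=As+D(s),\qquad Y_k\ge As+D(s'),
\]
where $A\ge0$ and $D$ is nondecreasing. The inequality holds because, for $\gamma\ni v_k$, a zero in the argument of $\Psi$ has been replaced by $s'$. Since $As-As'$ and $D(s)-D(s')$ never have opposite signs, concavity gives
\[
\varphi(As+D(s))+\varphi(As'+D(s'))\le\varphi(As+D(s'))+\varphi(As'+D(s)).
\]
Now take expectations and use that $s$ and $s'$ are exchangeable.
\end{proof}

\subsection{Meeting probabilities}

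Fix $n$, and write $Z(x)$, $\rho^x$ and $f^x$ for the objects on the time interval $[0,n]$. Identify a path with its set of sites $\{(i,\gamma_i):1\le i\le n\}$, and say that two paths \emph{meet} if these sets intersect. Let $M(x,x')$ be the probability, given the environment, that independent samples from $\rho^x$ and $\rho^{x'}$ meet.

\begin{cor}\label{cov}
For $0<\alpha\le1$,
\[
\Cov\big(Z(x)^\alpha,Z(x')^\alpha\big)\le\EE\big[Z(x)^\alpha Z(x')^\alpha M(x,x')\big].
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{bk} to the paths from $x$, with $\Psi=Z(x')$ and $\varphi(z)=z^\alpha$. The sum on the left is $Z(x)Z(x')(1-M(x,x'))$. Therefore
\[
\EE\big[Z(x)^\alpha Z(x')^\alpha(1-M(x,x'))^\alpha\big]\le\EE Z(x)^\alpha\,\EE Z(x')^\alpha.
\]
Finally, $(1-M)^\alpha\ge1-M$.
\end{proof}

\begin{lemma}\label{couple}
We have $M(x,x')\le\sum_y\min\{f^x(y),f^{x'}(y)\}$. The same bound holds for two polymers with independent random starting points.
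\end{lemma}

\begin{proof}
Given the environment, the polymer is a Markov chain. Its transition probabilities
\[
P(z,z')\,\xi_{i+1,z'}\,Z_{i+1,n}(z')/Z_{i,n}(z)
\]
do not depend on the starting point. Run two copies independently until they meet, and together afterwards. In this coupling the endpoints agree with probability at least $M(x,x')$. In any coupling, they agree with probability at most the stated sum.
\end{proof}

\begin{lemma}\label{harris}
Let $\gamma$ be a path from $x$, and let $U\ge0$ be a nondecreasing function of the weights off $\gamma$. Then $\EE[\rho^x(\gamma)U]\le\EE\rho^x(\gamma)\,\EE U$.
\end{lemma}

\begin{proof}
Given the weights on $\gamma$, the ratio $w(\gamma)/Z(x)$ is nonincreasing in the remaining weights. Apply Harris' inequality \cite{Ha} to those weights, and then average over the weights on $\gamma$.
\end{proof}

\section{Bounded fluctuations}\label{sec3}

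In this section and the next, $G$ is nonamenable. The goal here is Theorem \ref{main1}. We first derive a reverse H\"older inequality for small moments of $Z_n$, and then convert it into tail bounds.

\subsection{A spectral gap for the field of partition functions}

\begin{prop}\label{gap}
For $0\le\alpha\le1/2$ and all $m,n$,
\[
\sum_{x,x'}P^m(o,x)P^m(o,x')\,\EE\big[Z(x)^\alpha Z(x')^\alpha M(x,x')\big]\le\rr^{2m}\,\EE Z_n^{2\alpha}.
\]
Consequently,
\begin{equation}\label{vargap}
\Var\Big(\sum_xP^m(o,x)Z(x)^\alpha\Big)\le\rr^{2m}\,\EE Z_n^{2\alpha}.
\end{equation}
\end{prop}

\begin{proof}
Let $\phi_y(x)=Z(x)^\alpha f^x(y)^{1/2}$. By Lemma \ref{couple} and $\min\{s,t\}\le\sqrt{st}$, the left side of the first inequality is at most $\sum_y\EE[(P^m\phi_y)(o)^2]$. Translating the environment on the left by $y^{-1}$ shows that $(P^m\phi_y)(o)$ has the law of $(P^m\phi_o)(y^{-1})$. Hence
\[
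\sum_y\EE\big[(P^m\phi_y)(o)^2\big]=\EE\|P^m\phi_o\|_2^2\le\rr^{2m}\,\EE\|\phi_o\|_2^2.
\]
The same identity with $m=0$ gives $\EE\|\phi_o\|_2^2=\sum_y\EE\phi_y(o)^2=\EE Z_n^{2\alpha}$. The variance bound now follows from Corollary \ref{cov}.
\end{proof}

The next lemma says that neighboring partition functions are comparable. By \eqref{ratio} and the conditional Jensen inequality,
\begin{equation}\label{momincr}
\EE Z_{n+1}^t\le e^{t\lambda}\,\EE Z_n^t,\qquad0<t\le1.
\end{equation}

\begin{lemma}\label{neighbors}
Let $\kappa=\log|S|+\lambda-\beta\,\EE X_{1,o}$. For $0<t\le1$,
\[
\EE\max_{x\in S}Z(x)^t\le e^{t\kappa}\,\EE Z_n^t.
\]
\end{lemma}

\begin{proof}
Let $x^*$ maximize $Z_{1,n+1}(x)$ over $S$, with ties broken by a fixed rule. Then
\[
Z_{n+1}\ge|S|^{-1}\xi_{1,x^*}Z_{1,n+1}(x^*).
\]
The first layer of the environment is independent of $x^*$ and of $Z_{1,n+1}(x^*)$, and $\EE\xi_{1,o}^t\ge e^{t\beta\EE X_{1,o}}$. Raise the display to the power $t$, take expectations, and use \eqref{momincr}.
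\end{proof}

\begin{prop}\label{holder}
Choose $\alpha\in(0,1/2]$ such that $e^{2\alpha\kappa}\le(3-\rr^2)/2$. Then for all $n$,
\[
\EE Z_n^{2\alpha}\le\frac2{1-\rr^2}\,(\EE Z_n^\alpha)^2.
\]
\end{prop}

\begin{proof}
Let $V_x=Z(x)^\alpha$ and $\bar V=|S|^{-1}\sum_{x\in S}V_x$. For $x,x'\in S$,
\[
V_xV_{x'}\ge\min\{V_x^2,V_{x'}^2\}\ge V_x^2+V_{x'}^2-\max_{z\in S}V_z^2.
\]
So Lemma \ref{neighbors} gives $\EE\bar V^2\ge(2-e^{2\alpha\kappa})\EE Z_n^{2\alpha}$. On the other hand, \eqref{vargap} with $m=1$ gives $\EE\bar V^2\le(\EE Z_n^\alpha)^2+\rr^2\EE Z_n^{2\alpha}$. Combine the two bounds, noting that $2-e^{2\alpha\kappa}-\rr^2\ge(1-\rr^2)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $\kappa'=\log|S|+\lambda(-\beta)$. A fixed path $\gamma$ with $j$ steps has $\EE w(\gamma)^{-1}=e^{\kappa'j}$, and so
\begin{equation}\label{onepath}
\PP\big(w(\gamma)\le e^{-\kappa'j-u}\big)\le e^{-u},\qquad u\ge0.
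\end{equation}
Take $\alpha$ as in Proposition \ref{holder}, and set $h_n=\alpha^{-1}\log\EE Z_n^\alpha$. Markov's inequality gives the upper tail bound
\[
\PP(\log Z_n\ge h_n+u)\le e^{-\alpha u}.
\]

For the lower tail, first let $1\le m\le n$. By \eqref{vargap}, Proposition \ref{holder} and Chebyshev's inequality,
\[
\sum_xP^m(o,x)Z_{m,n}(x)^\alpha\ge\tfrac12e^{\alpha h_{n-m}}
\]
with probability at least $1-C\rr^{2m}$. On this event there is a site $x$ with $P^m(o,x)>0$ and $Z_{m,n}(x)\ge2^{-1/\alpha}e^{h_{n-m}}$. Choose such a site, and an $m$-step path from $o$ to it, using only the environment after time $m$. Then \eqref{onepath} applies to this path. Since $h_{n-m}\ge h_n-\lambda m$ by \eqref{momincr}, we obtain
\[
\PP\big(\log Z_n<h_n-(\lambda+\kappa'+1)m-\alpha^{-1}\log2\big)\le C\rr^{2m}+e^{-m}.
\]
The same bound holds for $m>n$. Indeed, apply \eqref{onepath} to any one path with $j=n$ and $u=m$, and use $h_n\le\lambda n$ and $\lambda+\kappa'\ge0$.

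We have shown that $\PP(|\log Z_n-h_n|>u)\le Ce^{-cu}$ for all $n$ and $u$. This implies $|a_n-h_n|\le C$, and the theorem follows with a smaller value of $\alpha$. \qed

\section{Infinitely many favorite regions}\label{sec4}

We now assume in addition that $p<\lambda$, and prove Theorem \ref{main2}. Put $\eta=(\lambda-p)/2$, and let $\alpha\in(0,1]$ be as in Theorem \ref{main1}.

Proposition \ref{gap} shows that polymers from different points seldom meet. That alone would still allow them to end close together. To exclude this, we first show that no fixed site is likely to carry much mass.

\subsection{Point-to-point partition functions are polynomially small}

\begin{lemma}\label{split}
For every large $n$ there is $m<n$ such that $a_n-a_m-a_{n-m}\ge c\log n$.
\end{lemma}

\begin{proof}
Let $b=\lambda(2\beta)-2\lambda>0$, $\ell=\lceil(\log n)/(2b)\rceil$ and $J=\lfloor n/\ell\rfloor$. For $0\le j<J$ put
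\[
d_j=a_{n-j\ell}-a_{n-(j+1)\ell}.
\]
By \eqref{incr} we have $d_j\ge a_1\ell$, while $\sum_jd_j=(p+o(1))J\ell$. Hence the set
\[
\cJ=\{j:d_j\le(p+\eta)\ell\}
\]
has at least $cJ$ elements.

Given $\cF_{j\ell}$, the ratio $Z_{(j+1)\ell}/Z_{j\ell}$ has mean $e^{\lambda\ell}$ and second moment at most $e^{\lambda(2\beta)\ell}$, by \eqref{ratio} and Jensen's inequality. By the Paley--Zygmund inequality, the event
\[
D_j=\{Z_{(j+1)\ell}\ge\tfrac12e^{\lambda\ell}Z_{j\ell}\}
\]
has conditional probability at least $q:=e^{-b\ell}/4\ge cn^{-1/2}$.

By Theorem \ref{main1}, we can fix $L$ with $\EE|\log Z_k-a_k|\le L/10$ for all $k$. Let $E_j=\{\log Z_{j\ell}\ge a_{j\ell}-L\}$, an event in $\cF_{j\ell}$ of probability at least $9/10$. With probability at least $4/5$, the event $E_j$ occurs for at least half of the $j\in\cJ$. Regard each $j\in\cJ$ at which $E_j$ occurs as a trial, which succeeds if $D_j$ occurs. The probability that there are at least $|\cJ|/2$ trials and all of them fail is at most $(1-q)^{|\cJ|/2}=o(1)$. So the index $\tau$ of the first successful trial exists with probability at least $4/5-o(1)$.

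Fix $j$ and write $t=(j+1)\ell$. The event $\{\tau=j\}$ belongs to $\cF_t$, and
\[
\log(Z_n/Z_t)\ge\sum_xf_t(x)\log Z_{t,n}(x).
\]
Given $\cF_t$, the right side is within $L/10$ of $a_{n-t}$ in $L^1$. It is therefore at least $a_{n-t}-L$ with conditional probability at least $9/10$. Also, $\log Z_n\le a_n+L$ with probability at least $9/10$.

For large $n$, all of these events occur together with positive probability. Thus for some $j\in\cJ$,
\[
a_n+L\ge(a_{j\ell}-L)+(\lambda\ell-\log2)+(a_{n-j\ell}-d_j-L).
\]
Since $\lambda\ell-d_j\ge\eta\ell$, the choice $m=j\ell$ gives $a_n-a_m-a_{n-m}\ge\eta\ell-3L-\log2$.
\end{proof}

\begin{prop}\label{ptp}
There is $c_0>0$ such that $\EE Z_{0,n}(x,y)^\alpha\le Cn^{-c_0}e^{\alpha a_n}$ for all $x,y$ and $n\ge1$.
\end{prop}

\begin{proof}
We may assume that $n$ is large. With $m$ as in Lemma \ref{split},
\[
Z_{0,n}(x,y)\le Z_{0,m}(x)\sum_zZ_{m,n}(z,y),
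\]
and the two factors are independent. Reverse time in the second factor, using the symmetry of $P$. This shows that it is the product of $\xi_{n,y}$ and an independent copy of $Z_{n-m-1}$. By Theorem \ref{main1} and \eqref{incr}, the moment in question is at most $Ce^{\alpha(a_m+a_{n-m})}$. Now apply Lemma \ref{split}.
\end{proof}

\subsection{Polymers from different points end far apart}

Choose $c_1>0$ so small that $R:=c_1\log n$ satisfies $|B_{2R}|\le n^{c_0/2}$ for all $n$. For $m\le n$, define
\[
\bar f=\sum_xP^m(o,x)f^x_{m,n},\qquad Q=\sum_{\dist(y,y')\le2R}\bar f(y)\bar f(y').
\]

\begin{prop}\label{far}
If $m\le n/2$, then $\EE Q\le\rr^{2m}+Cn^{-c_0/4}$.
\end{prop}

\begin{proof}
Choose $x,x'$ independently from $P^m(o,\cdot)$, and then sample $\gamma$ and $\gamma'$ independently from $\rho^x_{m,n}$ and $\rho^{x'}_{m,n}$. Given the environment, $Q$ is the probability that $\dist(\gamma_n,\gamma'_n)\le2R$. By Proposition \ref{gap} with exponent zero, the averaged probability that the paths meet is at most $\rr^{2m}$. It remains to bound the probability that they end within distance $2R$ without meeting.

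Fix $x,x'$ and $\gamma$. Let $Z^\gamma_{m,n}(x',y)$ be the point-to-point partition function computed with the weights on $\gamma$ set to zero, and put
\[
U_\gamma=e^{-\alpha a_{n-m}}\sum_{y\in B_{2R}(\gamma_n)}Z^\gamma_{m,n}(x',y)^\alpha,\qquad
W=\Big(\frac{e^{a_{n-m}}}{Z_{m,n}(x')}\Big)^\alpha.
\]
The probability that $\gamma'$ avoids $\gamma$ and ends in $B_{2R}(\gamma_n)$ is at most its own $\alpha$th power, hence at most $U_\gamma W$.

Proposition \ref{ptp} gives $\EE U_\gamma\le Cn^{-c_0/2}$, and Theorem \ref{main1} gives $\EE W\le C$. Split according to whether $W>n^{c_0/4}$. By Lemma \ref{harris}, the remaining averaged probability is at most
\[
\PP(W>n^{c_0/4})+n^{c_0/4}\sum_\gamma\EE\big[\rho^x_{m,n}(\gamma)U_\gamma\big]\le Cn^{-c_0/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of part \textup{(a)}]
Let $m=\lceil\log k/\log(1/\rr)\rceil$, so that $\rr^{2m}\le k^{-2}$. If $2\le k\le n^c$ and $c$ is small enough, then $m\le n/2$ and $n^{-c_0/4}\le k^{-2}$. By Proposition \ref{far}, $Q\le1/(4k)$ with probability at least $1-C/k$.

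Any union $A$ of $k$ balls of radius $R$ can be partitioned into $k$ sets of diameter at most $2R$. By Cauchy--Schwarz, $\bar f(A)^2\le kQ$. So on the event above, $\bar f(A)\le1/2$ for all such $A$ simultaneously.

We now compare $\bar f$ with $f_n$. Call $x$ \emph{good} if
\[
Z_{0,m}(o,x)\ge e^{-(\kappa'+1)m}\quad\text{and}\quad Z_{m,n}(x)\ge e^{a_{n-m}-m}.
\]
By \eqref{onepath} and Theorem \ref{main1}, each $x$ with $P^m(o,x)>0$ fails to be good with probability at most $Ce^{-cm}$. So with probability at least $1-Ce^{-cm}$, the good sites have $P^m(o,\cdot)$-mass at least $3/4$, and also
\[
\log Z_n\le a_n+m\le a_{n-m}+(\lambda+1)m.
\]
On this event, every good $x$ satisfies
\[
\rho_n(\gamma_m=x)=Z_{0,m}(o,x)Z_{m,n}(x)/Z_n\ge e^{-Cm}.
\]
Since $f_n=\sum_x\rho_n(\gamma_m=x)f^x_{m,n}$, it follows that
\[
f_n(A^c)\ge e^{-Cm}\sum_{x\text{ good}}P^m(o,x)f^x_{m,n}(A^c)\ge e^{-Cm}\big(\bar f(A^c)-\tfrac14\big)\ge\tfrac14e^{-Cm}.
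\]
As $m$ is comparable to $\log k$, this proves (a).
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Fix $\delta>0$ and a large integer $\ell$. Let $\mathcal D_n$ be the event that $\sum_{x:f_n(x)\le\eps}f_n(x)\ge\delta$, and put
\[
Y=\sum_{x:f_n(x)\le\eps}f_n(x)Z_{n,n+\ell}(x),\qquad I=\sum_xf_n(x)\log Z_{n,n+\ell}(x).
\]
Partition functions from points at distance more than $2\ell$ are independent. So, given $\cF_n$, the variance of $Y$ is at most $\eps|B_{2\ell}|e^{\lambda(2\beta)\ell}$. On $\mathcal D_n$, its conditional mean is at least $\delta e^{\lambda\ell}$. If $\eps$ is small in terms of $\delta$ and $\ell$, then on $\mathcal D_n$ we have $Y\ge\delta e^{\lambda\ell}/2$ with conditional probability at least $1/2$.

We always have $Z_{n+\ell}/Z_n\ge\max\{Y,e^I\}$. Also $\EE[I\mid\cF_n]=a_\ell\le p\ell$, and $\EE[\,|I-a_\ell|\mid\cF_n]\le C$ by Theorem \ref{main1}. Thus $\log(Z_{n+\ell}/Z_n)-I$ is nonnegative, and on $\mathcal D_n$ its conditional mean is at least
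\[
\tfrac12\big(2\eta\ell+\log(\delta/2)\big)-C\ge\eta\ell/2,
\]
provided that $\ell$ is large in terms of $\delta$. Taking expectations,
\[
a_{n+\ell}-a_n-a_\ell\ge\tfrac12\eta\ell\,\PP(\mathcal D_n).
\]
Averaging over $n$ gives
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}\PP(\mathcal D_n)\le\frac2\eta\Big(p-\frac{a_\ell}\ell\Big).
\]
Let $\eps\to0$, then $\ell\to\infty$, and finally $\delta\to0$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
Take $k'\ge\max\{k,2\}$. Among the sites of mass more than $\eps$, choose a maximal family with pairwise distances more than $c\log n$. If $A_n(k,\eps)$ fails, this family has fewer than $k'$ members, and the balls of radius $c\log n$ around them cover all sites of mass more than $\eps$. By (a), for large $n$,
\[
\PP\big(A_n(k,\eps)^c\big)\le C(k')^{-c}+\PP\Big(\sum_{x:f_n(x)\le\eps}f_n(x)\ge(k')^{-C}\Big).
\]
Average over $n$, let $\eps\to0$ using (b), and then let $k'\to\infty$.
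\end{proof}

\section{Large fluctuations and uniqueness on the lattice}\label{sec5}

In this section $G=\Z^d$, and we assume $p<\lambda$ and (O). Put
\[
c_*=\liminf_j\PP(F_{n_j}\ge36b_j)>0.
\]
We write $n=n_j$, $b=b_j$ and $F=F_{n_j}$. The environment now lives on all the copies in $\N\times\Z^d$, and $o$ denotes the origin of the first copy.

\subsection{Coupling two initial conditions}

For $f$ of mass one, let
\[
H(f)=\log\sum_uf(u)Z_{0,n}(u)-pn,
\]
and let $f^{(n)}$ be the endpoint distribution of the polymer started from $f$. Thus $f^{(n)}$ has law $T^nf$. The law of $H(f)$ depends only on the class of $f$ in $\cS$. Call $f$ \emph{$j$-good} if
\[
\max_uf(u)\ge e^{-b}\quad\text{and}\quad\EE H(f)^+\le4b.
\]
These conditions define a Borel set of representatives that is a union of classes. By Souslin's theorem, they define a Borel subset of $\cS$.

\begin{lemma}\label{good}
For each $\nu\in\cM$ and all large $j$, the $j$-good elements have $\nu$-measure at least $1/2$.
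\end{lemma}

\begin{proof}
Write $H(f)+pn$ as a sum of $n$ one-step increments. The invariance of $\nu$ and Theorem \ref{thmA} give
\[
\int\EE H(f)\,d\nu=n\Big(\int\cR\,d\nu-p\Big)=0.
\]
By Jensen's inequality, $H(f)\ge\sum_uf(u)(\log Z_{0,n}(u)-pn)$, so that $\EE H(f)^-\le\EE F^-\le b$. Therefore $\int\EE H(f)^+d\nu\le b$, and the second condition fails on a set of measure at most $1/4$. The first fails on a set whose measure tends to zero, because $b\to\infty$.
\end{proof}

\begin{prop}\label{doeblin}
For every $\eps>0$, the following holds for all large $j$. Let $f$ and $g$ be $j$-good, with representatives that attain their maxima at $o$, and run them in the same environment. Then
\[
\PP\big(\|f^{(n)}-f_n\|_1\le\eps\text{ and }\|g^{(n)}-f_n\|_1\le\eps\big)\ge c_*/3,
\]
where $f_n$ is the endpoint distribution of the polymer from $o$.
\end{prop}

The lower bound does not depend on $\eps$, and this is what will yield uniqueness.

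\begin{proof}
Choose $L$ with $e^{-L}\le\min\{\eps,c_*\}/4$. The number of disjoint intervals of length $2L$ that fit in $[34b,35b]$ tends to infinity. So for large $j$ we can find $[y-L,y+L)\subset[34b,35b]$ with
\[
\PP(y-L\le F<y+L)\le c_*/4.
\]
Let $E=\{F\ge y+L\}$, so that $\PP(E)\ge2c_*/3$ for large $j$. With $\varphi(z)=\min\{1,ze^{-pn-y}\}$,
\begin{equation}\label{phiZ}
\EE\varphi(Z_n)\le\PP(F\ge y-L)+e^{-L}\le\PP(E)+c_*/2\le2\PP(E).
\end{equation}

Let $\Psi$ be the indicator of the increasing event $\{H(f)\ge32b\}$. Since $f$ is $j$-good, $\EE\Psi\le1/8$. Call a path $\gamma$ from $o$ \emph{avoidable} if $\Psi(\xi^\gamma)=1$, and let $Y$ be the total weight of the avoidable paths. By Theorem \ref{bk} and \eqref{phiZ},
\[
\EE\varphi(Y)\le\EE\varphi(Z_n)\,\EE\Psi\le\PP(E)/4.
\]
On the event $E\cap\{Y\ge e^{-L}Z_n\}$ we have $\varphi(Y)=1$. So this event has probability at most $\PP(E)/4$.

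Suppose instead that $E$ occurs and $Y<e^{-L}Z_n$. The total weight of paths started from $f$ is at least
\[
f(o)Z_n\ge e^{pn+33b}.
\]
If $\gamma$ is not avoidable, then the paths from $f$ that do not meet $\gamma$ have total weight less than $e^{pn+32b}$. Hence independent polymers from $o$ and from $f$ meet with probability at least $1-e^{-L}-e^{-b}$. By Lemma \ref{couple}, for large $j$,
\[
\|f^{(n)}-f_n\|_1\le2(e^{-L}+e^{-b})\le\eps.
\]

The same argument applies to $g$, with the same event $E$. Both conclusions therefore hold with probability at least $\PP(E)/2\ge c_*/3$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

The set $\cM$ is a nonempty compact face of the convex set $\cK$. Its extreme points are thus ergodic for $T$, and distinct ergodic measures are mutually singular.

Suppose that $\nu$ and $\nu'$ are distinct extreme points of $\cM$. Choose disjoint compact sets $A,A'\subset\cS$ such that $\nu(A^c)$ and $\nu'(A'^c)$ are less than $c_*/12$. Choose $\eps$ so that $4\eps$ is smaller than the distance between $A$ and $A'$. On the event in Proposition \ref{doeblin}, we have $d(f^{(n)},g^{(n)})\le4\eps$ by \eqref{metric}. So for large $j$ and all $j$-good $f$ and $g$,
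\[
T^nf(A^c)+T^ng(A'^c)\ge c_*/3.
\]
Average over $f$ and $g$ drawn from $\nu$ and $\nu'$, each conditioned to be $j$-good. By Lemma \ref{good} and invariance, the average of the left side is at most
\[
2\nu(A^c)+2\nu'(A'^c)<c_*/3.
\]
This is a contradiction. By the Krein--Milman theorem, $\cM=\{\nu\}$ for a single ergodic measure $\nu$.

Next, let $\mathfrak m(f)$ be the largest mass that $f$ gives to one copy of $\Z^d$. This function is measurable by \cite[Lemma 7.1]{BC}. Since $f_n$ lives on one copy, $\mathfrak m(f^{(n)})\ge1-\eps$ on the event in Proposition \ref{doeblin}. Integrating over $j$-good $f$ gives $\nu(\mathfrak m\ge1-\eps)\ge c_*/6$ for every $\eps>0$, and so $\nu(\mathfrak m=1)>0$. The set $\{\mathfrak m=1\}$ is absorbing for $T$, so by ergodicity it has full measure. This is the single-copy condition. The remaining assertions follow from Theorem \ref{thmA}. \qed

\subsection{Proof of Corollary \ref{loggamma}}

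Assumption \eqref{mgf} holds because $\theta>2$. Let $\psi$ be the digamma function. In our normalization, Sepp\"al\"ainen \cite{Se} proved that $p=-\log2-\psi(\theta/2)$ and that
\[
\PP(|F_n|\ge un^{1/3})\le Cu^{-3/2}
\]
for $u\ge1$ and large $n$. In particular, $\EE F_n^-\le Cn^{1/3}$. Since $\lambda=-\log(\theta-1)$ and $\psi(x)>\log(x-1/2)$, we have $p<\lambda$.

Barraquand, Corwin and Dimitrov \cite{BCD} proved that $n^{-1/3}(\log Z_{0,n}(0,0)-pn)$ converges in law, along even $n$, to a positive multiple of a GUE Tracy--Widom variable. That law is unbounded above, and $Z_n\ge Z_{0,n}(0,0)$. Hence (O) holds with $n_j=2j$ and $b_j=Cn_j^{1/3}$. \qed

\section{Open problems}

We end with some questions that our methods leave unanswered.

\begin{enumerate}
\item Does (O) hold throughout the low temperature phase on $\Z^d$? By Theorem \ref{main3}, this would answer the first two questions of \cite{BC} at once. What is needed is a comparison, up to constants and along one sequence, between the deficit $pn-a_n$ and diverging upper fluctuations of $\log Z_n$.
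\item Theorem \ref{main3} concerns empirical averages. Under (O), does $f_n$ itself converge in law?
\item On a nonamenable group, do the masses of the favorite regions have a Poisson--Dirichlet limit, as they do on trees? Theorem \ref{main2}(a) is consistent with the power law that this would imply.
\item Does Theorem \ref{main1} extend to amenable groups of exponential growth? Proposition \ref{gap} gives no gain there.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BRV} J.~Barral, R.~Rhodes and V.~Vargas. Limiting laws of supercritical branching random walks. \emph{C. R. Math. Acad. Sci. Paris} 350 (2012).

\bibitem{BCD} G.~Barraquand, I.~Corwin and E.~Dimitrov. Fluctuations of the log-gamma polymer free energy with general parameters and slopes. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{Ba} E.~Bates. Localization of directed polymers with general reference walk. \emph{Electron. J. Probab.} 23 (2018).

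\bibitem{BC} E.~Bates and S.~Chatterjee. The endpoint distribution of directed polymers. \emph{Ann. Probab.} 48 (2020). arXiv:1612.03443.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{BZ} I.~Benjamini and O.~Zeitouni. Tightness of fluctuations of first passage percolation on some large graphs. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050 (2012).

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985).

\bibitem{CN} F.~Comets and V.-L.~Nguyen. Localization in log-gamma polymers with boundaries. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem{CSZ} C.~Cosco, I.~Seroussi and O.~Zeitouni. Directed polymers on infinite graphs. \emph{Comm. Math. Phys.} 386 (2021). arXiv:2010.09503.

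\bibitem{DZ} S.~Das and W.~Zhu. Localization of the continuum directed random polymer. arXiv:2203.03607.

\bibitem{DH} F.~M.~Dekking and B.~Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90 (1991).

\bibitem{DS} B.~Derrida and H.~Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Statist. Phys.} 51 (1988).

\bibitem{GHZ} S.~Ganguly, M.~Hegde and L.~Zhang. van den Berg--Kesten-type correlation inequalities for disjoint polymers in the KPZ universality class. arXiv:2512.17823.

\bibitem{Ha} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960).

\bibitem{J1} S.~Junk. Comparison of partition functions in a space-time random environment. \emph{J. Stat. Phys.} 181 (2020).

\bibitem{J2} S.~Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

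\bibitem{JL} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

\bibitem{Ke} H.~Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7 (1959).

\bibitem{LSWZ} Z.~Li, R.~Sun, R.~Wei and H.~Zhang. Full-path overlap for directed polymers in strong disorder. arXiv:2612.47175.

\bibitem{Se} T.~Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012).

\end{thebibliography}

\end{document}
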